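\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\LD}{\textsc{Locating-Dominating Set}\xspace}
\newcommand{\TC}{\textsc{Test Cover}\xspace}
\newcommand{\SP}{\textsc{Set Packing}\xspace}
\newcommand{\ETH}{\textsf{ETH}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W[1]}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

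\title{A Short Proof of Double-Exponential Lower Bounds for Identification Problems:\\ Locating-Dominating Set and Test Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Foucaud, Majumdar and Tale proved that, under the \ETH, neither \LD nor \TC can be solved in time $2^{2^{o(\tw)}}\cdot\poly(n)$, where $\tw$ is the treewidth of the input graph or of the incidence graph. We give a short proof of their theorem by a direct reduction from \SP. It uses no variable or clause gadgets, and essentially one construction serves both problems. The resulting graphs become forests of stars once logarithmically many vertices are deleted. The lower bound therefore holds for the feedback vertex set number too, which answers a question of the same authors. Finally, the same reduction excludes time $2^{2^{c\cdot\tw}}\cdot\poly(n)$ for every $c<1$, assuming only $\FPT\neq\Wone$.
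\end{abstract}

\section{Introduction}
\label{sec:intro}

An identification problem asks for a small set of probes that gives every object of a structure its own signature. We consider two classical \NP-complete examples, one on graphs~\cite{Slater88,CSS87} and one on set systems~\cite[SP6]{GJ79}.

\defproblem{\LD}{A graph $G$ and an integer $k$.}{Is there a set $S$ of at most $k$ vertices such that the sets $N(v)\cap S$, for $v\in V(G)\setminus S$, are non-empty and pairwise different?}

\defproblem{\TC}{A set $U$ of \emph{items}, a family $\calF$ of subsets of $U$, the \emph{tests}, and an integer $k$.}{Can one select at most $k$ tests so that every two items are \emph{separated}, meaning that some selected test contains one and not the other?}

\noindent The \emph{incidence graph} of a \TC instance joins each test to the items it contains. Graph parameters for \TC always refer to this graph, and $n$ denotes the order of the input graph or of the incidence graph.

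Many domination problems can be solved in time single-exponential in the treewidth $\tw$. Chakraborty, Foucaud, Majumdar and Tale~\cite{CFMT24} discovered that these two behave differently. They gave algorithms running in time $2^{2^{\calO(\tw)}}\cdot\poly(n)$, and their main theorem~\cite[Theorem~1]{CFMT24} rules out time $2^{2^{o(\tw)}}\cdot\poly(n)$ under the Exponential Time Hypothesis (\ETH). They noted that the lower bound extends to pathwidth, treedepth and vertex integrity, and asked whether it holds for \LD parameterized by the feedback vertex set number. We give a short proof of their theorem and its extensions, and the proof also answers the question.

\begin{theorem}
\label{thm:main}
Let $\kappa$ be the treewidth, pathwidth, treedepth, vertex integrity or feedback vertex set number. If \LD or \TC can be solved in time $2^{2^{o(\kappa)}}\cdot\poly(n)$, then every problem in \NP can be solved in time $2^{L^{o(1)}}$ on inputs of length $L$. In particular, the \ETH fails.
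\end{theorem}

The proof in~\cite{CFMT24} starts from a bounded-occurrence version of \textsc{3-SAT}. For \LD, it connects twelve-vertex variable gadgets to eight-vertex clause gadgets through a separator indexed by a Sperner family. Exchange arguments and a case analysis of each gadget then bring a solution into a standard form. A second pair of gadgets handles \TC.

Our starting point is that both problems already contain a packing constraint: each signature can be used only once. We give every set of a \SP instance private copies of its elements, and we write the name of each element in binary on a logarithmic set of vertices. The copies of an element then have the same signature. One solution vertex resolves all the copies belonging to one set, and the sets on which nothing is spent must be pairwise disjoint. Every solution can be read as a packing directly, without being modified.

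Two manuscripts from October 2026 report that the \ETH is false~\cite{OpenAI26,Claude26}. We make no use of them, but they are the reason for stating Theorem~\ref{thm:main} with a conclusion far stronger than the failure of the \ETH. For the first four parameters, that conclusion can also be read off the reductions in~\cite{CFMT24}. Our reduction has the further advantage that its treewidth depends only on the universe, and not on the number of sets. This yields a second result.

\begin{theorem}
\label{thm:w1}
Let $\kappa$ be the treewidth, pathwidth, treedepth or feedback vertex set number, and let $0<c<1$. Unless $\FPT=\Wone$, neither \LD nor \TC can be solved in time $2^{2^{c\kappa}}\cdot\poly(n)$.
\end{theorem}

\paragraph{Related Work.}
The closest work is~\cite{CFMT24}, which adapts the bit-representation and set-representation gadgets of Foucaud et al.~\cite{FGKLMST24}. We take three ideas from it. Distant parts of a graph can interact through vertices with equal neighborhoods in a small separator. Pendant vertices make a solution pay for that separator. An item lying in no test forces all other items to be covered. Binary labels appeared earlier in reductions of Barbero, Isenmann and Thiebaut~\cite{BIT20} from \textsc{Hitting Set}, where they keep the solution small. Our contribution is to apply the labels to private copies of the elements of a packing instance, which makes all other gadgets unnecessary.

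\textsc{3-Dimensional Matching}, a special case of \SP, has been used before to prove \NP-hardness of \TC~\cite{GJ79} and of \LD on interval graphs~\cite{FMNPV17}. Parameters larger than treewidth are studied in~\cite{CFMT25}. The paper~\cite{CFMT24} also contains lower bounds for the solution size; we revisit neither these nor its algorithms.

Molter~\cite{Molter26}, following an idea of Cai and Juedes~\cite{CJ03}, recovers many \ETH-based bounds from $\FPT\neq\Wone$, and Theorem~\ref{thm:w1} follows that pattern. The encoding of \textsc{Clique} in a logarithmic universe that we need is a standard one; see Lin~\cite{Lin19} for a \textsc{Set Cover} version.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:LD} for \LD and in Section~\ref{sec:TC} for \TC. Section~\ref{sec:w1}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:w1}. Section~\ref{sec:conclusion} lists open problems.

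\section{Preliminaries}
\label{sec:prelims}

We write $[m]=\{1,\dots,m\}$, and logarithms are in base~$2$.

\paragraph{Graph theory.}
Graphs are simple, and $N(v)$ is the open neighborhood of $v$. A single vertex counts as a star. The \emph{feedback vertex set number} of $G$ is the least number of vertices whose deletion leaves a forest. The \emph{vertex integrity} is the minimum, over $B\subseteq V(G)$, of $|B|$ plus the largest order of a component of $G-B$. The \emph{treedepth} is the least number of levels of a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. For treewidth and pathwidth, see~\cite[Chapter~7]{Cygan15}.

\begin{observation}
\label{obs:width}
Suppose that $|B|=p$ and every component of $G-B$ is a star on at most $d$ vertices. Then $G$ has vertex integrity at most $p+d$, and its treewidth, pathwidth, treedepth and feedback vertex set number are at most $p+2$.
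\end{observation}
\begin{proof}
The bounds on vertex integrity and feedback vertex set number are immediate. Arrange $B$ as a path descending from a root, hang the centers of the stars below its last vertex, and hang the leaves below their centers. This tree has at most $p+2$ levels. Its root-to-leaf paths, read from left to right, are the bags of a path decomposition.
\end{proof}

\paragraph{Set packings.}
An instance $(X,\calT,t)$ of \SP consists of a universe $X$, a list $\calT=(T_1,\dots,T_m)$ of non-empty subsets of $X$, and an integer $t\le m$. A set $J\subseteq[m]$ is a \emph{packing} if the sets $T_j$ with $j\in J$ are pairwise disjoint. The question is whether there is a packing of size at least $t$. Theorem~\ref{thm:main} relies on just one external result, the \NP-completeness of \textsc{3-Dimensional Matching}, in the following form.

\begin{proposition}[Karp~\cite{Karp72}]
\label{prop:karp}
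\SP is \NP-complete, even if every set has exactly three elements.
\end{proposition}

\paragraph{Parameterized complexity.}
The \ETH~\cite{IP01} asserts that, for some $\delta>0$, \textsc{3-SAT} on $\nu$ variables cannot be solved in time $2^{\delta\nu}$ times a polynomial in the input length. The equality $\FPT=\Wone$ holds if and only if one can decide whether an $h$-vertex graph has a clique of size $r$ in time $f(r)\cdot\poly(h)$ for some computable function $f$~\cite[Chapter~13]{Cygan15}.

\section{\LD Parameterized by Treewidth}
\label{sec:LD}

\paragraph{Reduction.}
Given an instance $(X,\calT,t)$ of \SP, let $p=\lceil\log|X|\rceil+2$ and build a graph $G$ as follows; see Figure~\ref{fig:reduction}.
\begin{itemize}
\item Create a set $B=\{b_1,\dots,b_p\}$ of vertices, and attach a pendant vertex $b'_q$ to each $b_q$. Give the elements $x\in X$ distinct \emph{labels} $\lambda(x)\subseteq B$ that all contain $b_1$ and $b_2$. This is possible because $2^{p-2}\ge|X|$.
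\item For each $j\in[m]$, create a copy $Q_j=\{x^j : x\in T_j\}$ of $T_j$, and join each $x^j$ to the vertices of $\lambda(x)$. Pick any $c_j\in Q_j$ and join it to the other vertices of $Q_j$.
\end{itemize}
Set $k=p+m-t$. The construction takes polynomial time, and it has the following property.
\begin{quote}
$(\ast)$ Every vertex outside $B$ has a neighbor in $B$. Two such vertices have the same neighbors in $B$ if and only if they are copies $x^i,x^j$ of one element.
\end{quote}
Indeed, the neighborhoods in $B$ are the singletons $\{b_q\}$ and the labels, and labels have size at least two.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=0pt,minimum size=6.5mm,font=\small}]
\foreach \q in {1,...,5}{
  \node[v,fill=black!20] (b\q) at (1.2*\q,1.6) {$b_{\q}$};
  \node[v] (p\q) at (1.2*\q,2.7) {$b'_{\q}$};
  \draw (b\q)--(p\q);}
\node[v] (u1) at (0.4,0) {$u^1$};
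\node[v] (v1) at (1.6,0) {$v^1$};
\node[v] (x1) at (2.8,0) {$x^1$};
\node[v] (x2) at (4.4,0) {$x^2$};
\node[v,fill=black!20] (y2) at (5.6,0) {$y^2$};
\node[v] (w2) at (6.8,0) {$w^2$};
\draw (u1)--(v1)--(x1) (x2)--(y2)--(w2);
\foreach \q in {1,2,4}{\draw (x1)--(b\q) (x2)--(b\q);}
\end{tikzpicture}
\caption{The graph for $T_1=\{u,v,x\}$ and $T_2=\{x,y,w\}$, with $c_1=v^1$ and $c_2=y^2$. Only the label of $x$ is drawn. The shaded vertices form the solution for the packing $J=\{1\}$.}
\label{fig:reduction}
\end{figure}

\begin{lemma}
\label{lem:forward}
If there is a packing of size at least $t$, then $G$ has a locating-dominating set of size at most $k$.
\end{lemma}
\begin{proof}
Let $J$ be such a packing and put $S=B\cup\{c_j : j\notin J\}$, so that $|S|\le k$. By $(\ast)$, the set $S$ is dominating, and we only need to distinguish two copies $x^i,x^j\notin S$ of one element. As $T_i$ and $T_j$ intersect, one of the two indices, say $j$, is not in $J$. Then $c_j\in S$, so $c_j\ne x^j$. Hence $c_j$ is adjacent to $x^j$, and it is not adjacent to $x^i$.
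\end{proof}

\begin{lemma}
\label{lem:backward}
If $G$ has a locating-dominating set of size at most $k$, then there is a packing of size at least $t$.
\end{lemma}
\begin{proof}
Let $S$ be such a set. To dominate $b'_q$, it contains $b_q$ or $b'_q$, for each $q\in[p]$. It therefore meets at most $k-p=m-t$ of the disjoint sets $Q_j$, and $J=\{j : Q_j\cap S=\emptyset\}$ has size at least $t$. If $x\in T_i\cap T_j$ for distinct $i,j\in J$, then $x^i$ and $x^j$ lie outside $S$ and
\[
N(x^i)\cap S=\lambda(x)\cap S=N(x^j)\cap S,
\]
a contradiction. So $J$ is a packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \LD]
Suppose an algorithm runs in time $2^{2^{g(\kappa)}}\cdot\poly(n)$ with $g(\kappa)=o(\kappa)$. Passing to the running maximum of $g$, we may assume that $g$ is non-decreasing.

Take a \SP instance of length $s$ whose sets have three elements. The components of $G-B$ are stars on at most three vertices, so $\kappa(G)=\calO(\log s)$ by Observation~\ref{obs:width}. By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, running the algorithm on $(G,k)$ decides the instance in time
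\[
2^{2^{o(\log s)}}\cdot\poly(s)=2^{s^{o(1)}}.
\]
By Proposition~\ref{prop:karp}, an input of length $L$ to any fixed problem in \NP reduces in polynomial time to such an instance with $s\le\poly(L)$. It can thus be decided in time $2^{L^{o(1)}}$. Finally, a \textsc{3-SAT} formula on $\nu$ variables has length $\poly(\nu)$ once repeated clauses are removed. It can then be decided in time $2^{\nu^{o(1)}}$, so the \ETH fails.
\end{proof}

\section{Modifications for \TC}
\label{sec:TC}

\paragraph{Reduction.}
Keep $G$ and $k$ as in Section~\ref{sec:LD}. The items are the vertices of $G-B$ and one new item $z$. The tests are the $p$ \emph{bit tests} $N(b_1),\dots,N(b_p)$ and the $m$ sets $Q_1,\dots,Q_m$. No test contains $z$.

\begin{lemma}
\label{lem:TC}
There is a packing of size at least $t$ if and only if there is a test cover of size at most $k$.
\end{lemma}
\begin{proof}
By $(\ast)$, the bit tests together separate all pairs of items except the pairs $x^i,x^j$ of copies of one element. Such a pair is separated by $Q_i$ and by $Q_j$, and by no other test. Moreover, every test cover contains all bit tests, since only $N(b_q)$ separates $b'_q$ from $z$. The test covers are therefore exactly the families
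\[
\{N(b_q) : q\in[p]\}\cup\{Q_j : j\notin J\}
\]
in which $J$ is a packing. This family has size $p+m-|J|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \TC]
Delete the $p$ bit tests from the incidence graph. What remains consists of isolated items and, for each $j$, a star with center $Q_j$ and $|T_j|$ leaves. When all sets have three elements, Observation~\ref{obs:width} again gives $\kappa=\calO(\log s)$. The running time calculation of Section~\ref{sec:LD} now applies unchanged, with Lemma~\ref{lem:TC} in place of Lemmas~\ref{lem:forward} and~\ref{lem:backward}.
\end{proof}

\section{Lower Bounds under \texorpdfstring{$\FPT\neq\Wone$}{FPT != W[1]}}
\label{sec:w1}

Lemmas~\ref{lem:forward}--\ref{lem:TC} hold for sets of any size. We apply them to instances with many sets over a very small universe.

\paragraph{Reduction.}
Let $H$ be a graph on $h$ vertices, let $2\le r\le h$, and put $\ell=\lceil\log h\rceil$. Assign distinct $\ell$-element subsets $\sigma(v)$ of $[2\ell]$ to the vertices $v$ of $H$; this is possible since $\binom{2\ell}{\ell}\ge2^\ell$. Note that $\sigma(w)\subseteq\sigma(u)$ holds only when $w=u$.

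The universe $X$ consists of $t=r+\binom r2$ \emph{selectors}, namely $e_i$ for $i\in[r]$ and $e_{ij}$ for $1\le i<j\le r$, and of all triples $(i,j,a)$ with distinct $i,j\in[r]$ and $a\in[2\ell]$. Thus $|X|\le3r^2\ell$. The list $\calT$ has $\poly(h)$ sets, of two kinds.
\begin{itemize}
\item For each $i\in[r]$ and each vertex $w$, it contains
\[
A_i(w)=\{e_i\}\cup\{(i,j,a) : j\neq i,\ a\in\sigma(w)\}.
\]
\item For each $i<j$ and each ordered pair $(u,v)$ of adjacent vertices, it contains
\[
A_{ij}(u,v)=\{e_{ij}\}\cup\{(i,j,a) : a\notin\sigma(u)\}\cup\{(j,i,a) : a\notin\sigma(v)\}.
\]
\end{itemize}

\begin{lemma}
\label{lem:clique}
The graph $H$ has a clique of size $r$ if and only if there is a packing of size at least $t$.
\end{lemma}
\begin{proof}
Each set contains exactly one selector, so a packing of size at least $t$ consists of exactly one set per selector. The set $A_{ij}(u,v)$ is disjoint from $A_i(w)$ exactly when $w=u$, and from $A_j(w)$ exactly when $w=v$. All other pairs of sets with different selectors are disjoint. Hence $A_1(w_1),\dots,A_r(w_r)$ extend to a packing of size $t$ if and only if $A_{ij}(w_i,w_j)$ exists for all $i<j$, that is, if and only if $w_1,\dots,w_r$ are pairwise adjacent.
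\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Suppose that one of the two problems has such an algorithm. Increasing $c$ if necessary, assume that $c$ is rational. Compose the reduction above with that of Section~\ref{sec:LD} or Section~\ref{sec:TC}. In time $\poly(h)$, this produces an instance that is positive if and only if $H$ has a clique of size $r$. By Observation~\ref{obs:width}, it satisfies $\kappa\le p+2\le\log|X|+5$. Writing $R=96r^2$, we get
\[
2^{c\kappa}\le 32|X|^c\le R\ell^c\le \ell+R^{1/(1-c)},
\]
where the last step follows by distinguishing the cases $R\le\ell^{1-c}$ and $R>\ell^{1-c}$. As $2^\ell\le2h$, the algorithm decides the instance in time $2^{R^{1/(1-c)}}\cdot\poly(h)$. Hence $\FPT=\Wone$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The double-exponential dependence on treewidth for \LD and \TC has a simple source: a separator of size $p$ offers about $2^p$ signatures, and the rest of the graph has to pack them. For \LD, the lower bound already holds when every component left by the separator is a path on at most three vertices.

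Two questions remain. Our reduction from \textsc{Clique} produces large stars, so Theorem~\ref{thm:w1} does not cover vertex integrity. Can that case also be based on $\FPT\neq\Wone$? For \LD parameterized by bandwidth, there is a gap between the single-exponential lower bound and the double-exponential upper bound recorded in~\cite{CFMT25}. The vertices of $B$ have large degree, so closing this gap seems to need a different construction.

\end{document}
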